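# Sharp asymptotics for the sand pile lattice and for all ice pile lattices

Claude

*Autonomous unpublished manuscript*

## 1. Previous results and new results

A pile is a partition $s=(s_1\ge s_2\ge\cdots)$, padded with zeros. A grain may fall from column $i$ to column $i+1$ when $s_i-s_{i+1}\ge2$. The piles reachable from $(n)$ form the lattice $SPM(n)$.

The ice pile model $IPM_k(n)$ also allows the move $(p+1,p,\dots,p,p-1)\to(p,\dots,p)$ across fewer than $k$ columns of height $p$. Thus $IPM_1=SPM$, and $IPM_k(n)$ contains every partition of $n$ when $k\ge n$. I use the following characterisation, which for $k=1$ is Theorem 2 of the source.

**Fact** (Goles–Morvan–Phan [GMP]). *Let $m_j$ be the number of columns of height $j$. A partition of $n$ lies in $IPM_k(n)$ if and only if all $m_j\le k+1$ and the word $m_1m_2\cdots$ has no factor $(k+1)\,k\cdots k\,(k+1)$, with zero or more letters $k$ in the middle.*

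### The best previous results

The source, by Latapy, Mantaci, Morvan and Phan, builds $SPM(n+1)$ from $SPM(n)$ by attaching copies of the sets
$$P_i(n)=\{s\in SPM(n): s_j-s_{j+1}=1\text{ for }1\le j\le i\}.$$
Its main enumerative results are recurrences for $|P_i(n)|$ and $|SPM(n)|$, which it does not solve.

Corteel and Gouyou-Beauchamps [CG] found generating functions for all $IPM_k$. For $k=1$,
$$\sum_n|SPM(n)|q^n=\sum_{m\ge0}\prod_{j=1}^m\frac{q^j(1+q-q^{j+1})}{1-q^j}.\tag{1}$$
They also gave asymptotic bounds. The best bounds I know come from $R_k(n)\le|IPM_k(n)|\le R_{k+1}(n)$, where $R_k(n)$ counts partitions with all multiplicities at most $k$. For sand piles they read
$$\frac{\pi}{\sqrt3}-o(1)\le\frac{\log|SPM(n)|}{\sqrt n}\le\frac{2\pi}3+o(1),$$
with endpoints about $1.814$ and $2.094$. Later work [MR, FM] gave constant-amortized-time generation and another counting recurrence.

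I know of no published determination of the growth constant, an asymptotic equivalent, or the limit laws below. This account is from memory, since I could not search the literature.

### New results

Let $\varphi=(1+\sqrt5)/2$ and
$$A=\frac{\pi^2}{60}+\frac{\log^22}{2}+2\log2\log\varphi-\log^2\varphi+\operatorname{Li}_2\Big(\frac{3-\sqrt5}4\Big)=1.04122\ldots$$

**Theorem 1 (asymptotic solution of the source's recurrences).** *There are computable constants $c_m$ such that, for every $N\ge1$,*
$$|SPM(n)|=\frac{(A/5)^{1/4}}{2\sqrt\pi}\,\frac{e^{2\sqrt{An}}}{n^{3/4}}\Big(1+\sum_{m=1}^{N-1}\frac{c_m}{n^{m/2}}+O(n^{-N/2})\Big).$$
*For each fixed $i$,*
$$|P_i(n)|=i!\,(A/n)^{i/2}\,|SPM(n)|\,\big(1+O(n^{-1/2})\big).$$

The leading term is approximately $0.19056\,n^{-3/4}e^{2.04081\sqrt n}$.

For general $k$, put
$$a=1+z+\dots+z^{k-1},\quad g=\frac{z^k}a,\quad\rho=\frac{1+\sqrt{1+4zg}}2,\quad\lambda_k(z)=a(\rho+g),$$
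$$A_k=\int_0^1\log\lambda_k(z)\frac{dz}z,\qquad C_k=\frac1{2\sqrt\pi}\Big(\frac{A_k}{k(k+4)}\Big)^{1/4},$$
$$\Psi(x)=\sqrt{\frac x{2\pi}}\;e^{\pi^2/(6x)}\prod_{j\ge1}(1-e^{-jx}).$$

**Theorem 2 (all ice pile models).**

*(a) For fixed $k$, $|IPM_k(n)|\sim C_kn^{-3/4}e^{2\sqrt{A_kn}}$, with a complete expansion in powers of $n^{-1/2}$.*

*(b) As $n\to\infty$, uniformly over all $k\ge1$,*
$$|IPM_k(n)|\sim C_k\,n^{-3/4}e^{2\sqrt{A_kn}}\;\Psi\big((k+2)\sqrt{A_k/n}\big).$$

*(c) If $k/n^{1/6}\to\gamma\in[0,\infty]$, then*
$$\frac{|IPM_k(n)|}{R_{k+1}(n)}\to\exp\Big(-\frac{2\sqrt6\,(\zeta(2)-\zeta(3))}{\pi\gamma^3}\Big).$$

Part (b) interpolates between Theorem 1 and the Hardy–Ramanujan formula for $p(n)$. By (c), the earlier upper bound is asymptotically sharp exactly when $k/n^{1/6}\to\infty$.

**Theorem 3 (the typical element).** *Let $s$ be uniform in $SPM(n)$, and let $\tau=\sqrt{A/n}$.*

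*(a) For each statistic $X$ in the table, $(X-\alpha_1/\tau)/n^{1/4}$ converges, with all moments, to a centred normal law of variance $\sigma^2=\alpha_2A^{-1/2}-\frac12\alpha_1^2A^{-3/2}$.*

| $X$ | $\alpha_1$ | $\alpha_2$ | $\sigma^2$ |
|---|---|---|---|
| number of nonempty columns | $2\log\varphi$ | $\varphi/\sqrt5$ | $\approx0.2732$ |
| number of successors | $\frac34\log\varphi+\frac{3-\sqrt5}4$ | $\frac3{16}\log\varphi+\frac{7\sqrt5}{20}-\frac58$ | $\approx0.0996$ |

*In particular, the Hasse diagram of $SPM(n)$ has $(0.5408\ldots+o(1))\sqrt n\,|SPM(n)|$ edges.*

*(b) Let $Y(x)=\max\big(0,\log\frac{2-e^{-x}}{e^x-1}\big)$. For every $\varepsilon>0$ there is $c>0$ such that, for large $n$,*
$$\mathbb P\Big(\sup_{x\ge\varepsilon}\big|\tau s_{\lceil x/\tau\rceil}-Y(x)\big|>\varepsilon\Big)\le e^{-c\sqrt n}.$$

A simpler complement concerns exact counting, where expanding (1) term by term costs about $n^2$ bit operations.

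**Proposition 4.** *The list $|SPM(0)|,\dots,|SPM(n)|$ can be computed in $n^{3/2}(\log n)^{O(1)}$ bit operations. This is optimal up to the logarithmic factor.*

**Credit for methods.** Slowly varying recurrences and transfer matrices were used for partitions without sequences by Holroyd–Liggett–Romik [HLR] and Kane–Rhoades [KR]. Lemma 7 is a discrete WKB expansion. Coefficient extraction follows Wright's form of the circle method, and Theorem 3(a) follows Hwang's quasi-powers argument. Proposition 4 applies standard binary splitting to (1).

## 2. A theorem on infinite matrix products

Write $\mathbf 1$ for the all-ones column and $\mathbf e_\nu$ for the standard basis vectors. Call a $d\times d$ matrix $M(z)$ of polynomials with nonnegative coefficients *admissible* if

- $M(0)=\mathbf 1\mathbf e_1^T$;
- the first row of $M(1)$ is positive;
- $\beta:=\mathbf e_1^TM'(0)\mathbf 1>0$.

Fix a starting index $\nu$ and put
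$$F(q)=\lim_{J\to\infty}\mathbf e_\nu^TM(q)M(q^2)\cdots M(q^J)\mathbf 1.$$
Since $M(0)\mathbf 1=\mathbf 1$, each coefficient is nondecreasing in $J$ and stabilises. The series converges for $|q|<1$ because $\|M(z)\|_\infty\le1+O(|z|)$.

For $z>0$, the first row and column of $M(z)$ are positive, so $M(z)^2$ is positive. Also $M(0)$ is a projector of rank one. By Perron–Frobenius, for $z\in[0,1]$ there is therefore a simple eigenvalue $\lambda(z)$ strictly larger in modulus than all others. It satisfies $\lambda(0)=1$ and $\lambda(z)>1$ for $z>0$.

Choose smooth right and left eigenvectors $r,\ell$ with $r>0$, $r(0)=\mathbf 1$ and $\ell r=1$. Define
$$A_M=\int_0^1\log\lambda(z)\frac{dz}z>0,\qquad B_M=\frac{\mathbf e_\nu^Tr(1)}{\sqrt{\lambda(1)}}\exp\Big(-\int_0^1\ell(z)r'(z)\,dz\Big).\tag{2}$$
Multiplying $r$ by a positive function equal to $1$ at $0$ does not change $B_M$.

**Theorem 5.** *For admissible $M$ there are constants $c_m(M)$ such that, for every $N\ge1$,*
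$$[q^n]F=\frac{B_MA_M^{1/4}}{2\sqrt\pi\,n^{3/4}}\,e^{2\sqrt{A_Mn}}\Big(1+\sum_{m=1}^{N-1}c_m(M)n^{-m/2}+O(n^{-N/2})\Big).$$
*For an admissible family of bounded degree depending continuously on $\xi\in[-1,1]$, the estimate is uniform, and $A_M,B_M$ are continuous in $\xi$.*

### Setup

A simple, strictly dominant eigenvalue and its spectral projector $\Pi$ persist and are holomorphic under small complex perturbations of the matrix. Take
$$r=\Pi\mathbf 1,\qquad \ell=\mathbf e_1^T\Pi/(\mathbf e_1^T\Pi\mathbf 1).$$
Let $U_\delta$ be the closed $\delta$-neighbourhood of $[0,1]$ in $\mathbb C$. Fix $\delta\in(0,1]$ so that, on a neighbourhood of $U_{3\delta}$, the functions $\lambda,r,\ell$ are holomorphic, $\lambda$ is strictly dominant, and $\operatorname{Re}\lambda>1/2$.

For a family, one $\delta$ works for all $\xi$ by compactness. The functions constructed below are jointly continuous in $(\xi,z)$, so Cauchy's estimates make all bounds uniform in $\xi$.

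Let $\Sigma_\delta=\{\tau+\mathrm i\theta:\tau>0,\ |\theta|\le\delta\tau\}$. For $t=\tau+\mathrm i\theta\in\Sigma_\delta$ and $x\ge0$,
$$|e^{-xt}-e^{-x\tau}|\le\delta x\tau e^{-x\tau}\le\delta,$$
so $e^{-xt}\in U_\delta$. With $z_j=e^{-jt}$ we have
$$\sum_{j\ge1}|z_j|\le\frac{\sqrt2}{|t|},\qquad\sum_{j\ge1}|z_j-z_{j+1}|\le\sqrt2.\tag{3}$$

**Lemma 6 (stability).** *Let $T=M/\lambda$. The products $T(z_j)T(z_{j+1})\cdots T(z_{j'})$ are bounded uniformly in $j\le j'$ and $t\in\Sigma_\delta$.*

*Proof.* For $m\ge1$ we have $T^m=\Pi+(T-\Pi)^m$, and $T-\Pi$ has spectral radius less than $1$. By compactness, $\|T(z)^m\|\le K_1$ for all $m\ge0$ and $z\in U_{3\delta}$. Cauchy's estimate then gives
$$\|T(z)^m-T(z')^m\|\le K_2|z-z'|$$
on the convex set $U_\delta$, with $K_2$ independent of $m$.

Define $\|x\|_z=\sup_{m\ge0}\|T(z)^mx\|$. Then $\|x\|\le\|x\|_z\le K_1\|x\|$ and
$$\|T(z)x\|_z\le\|x\|_z\le(1+K_2|z-z'|)\|x\|_{z'}.$$
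Iterating and using (3) bounds every product by $K_1e^{\sqrt2K_2}$. ∎

**Lemma 7 (near $q=1$).** *There are constants $b_m$ such that, for every $N\ge1$, as $t\to0$ in $\Sigma_\delta$,*
$$F(e^{-t})=B_M\,e^{A_M/t}\Big(1+\sum_{m=1}^{N-1}b_mt^m+O(|t|^N)\Big).$$

*Proof.* **Step 1: an approximate solution.** We construct $w=\sum_{m=0}^Nw_m(z)t^m$ and $\mu=\sum_{m=0}^N\mu_m(z)t^m$, with $w_0=r$ and $\mu_0=\lambda$, such that on $U_\delta$
$$M(z)\,w(ze^{-t},t)-\mu(z,t)\,w(z,t)=O(|z||t|^{N+1}).\tag{4}$$
Let $D=z\,d/dz$. For $1\le m\le N$, the coefficient of $t^m$ on the left vanishes exactly when $(M-\lambda I)w_m=\mu_mr+h_m$, where
$$h_m=\sum_{j=1}^{m-1}\mu_jw_{m-j}-M\sum_{j=1}^m\frac{(-D)^j}{j!}w_{m-j}.$$
Since $M-\lambda I$ is invertible on $\ker\ell$, a holomorphic solution is
$$\mu_m=-\ell h_m,\qquad w_m=(M-\lambda I+\Pi)^{-1}(\mu_mr+h_m).$$
By induction, $h_m$, $\mu_m$ and $w_m$ vanish at $z=0$ for $m\ge1$.

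The left side of (4) is holomorphic for $z\in U_{2\delta}$ and small $t$. It is divisible by $t^{N+1}$ and vanishes at $z=0$, which proves (4). Note that $h_1=MDr$, so $\mu_1=-z\lambda\,\ell r'$.

**Step 2: telescoping.** Put $\Phi_0=I$ and $\Phi_j=\Phi_{j-1}M(z_j)/\mu(z_j,t)$. Since $\mu/\lambda=1+O(|zt|)$, Lemma 6 and (3) show that the $\Phi_j$ are uniformly bounded. By (4),
$$\Phi_jw(z_{j+1},t)-\Phi_{j-1}w(z_j,t)=O(|z_j||t|^{N+1}).$$
Sum over $j$, using (3) and $w(z_j,t)\to\mathbf 1$. This gives
$$F(e^{-t})=\big(\mathbf e_\nu^Tw(e^{-t},t)+O(|t|^N)\big)\prod_{j\ge1}\mu(z_j,t).\tag{5}$$

**Step 3: the scalar product.** Expand
$$\log\mu(z,t)=\sum_{m=0}^Nf_m(z)t^m+O(|z||t|^{N+1}).$$
Here $f_0=\log\lambda$ and $f_1=-z\,\ell r'$. Every $f_m$ is holomorphic and vanishes at $0$.

For such a function $f$, the $m$-th derivative of $x\mapsto f(e^{-xt})$ is $(-t)^m(D^mf)(e^{-xt})$. Its $L^1(0,\infty)$ norm is $O(|t|^{m-1})$. Euler–Maclaurin summation therefore gives the complete asymptotic expansion
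$$\sum_{j\ge1}f(z_j)\sim\frac1t\int_0^1f(z)\frac{dz}z-\frac{f(1)}2+\sum_{m\ge1}\frac{\mathsf B_{2m}}{(2m)!}(D^{2m-1}f)(1)\,t^{2m-1},$$
where the $\mathsf B_{2m}$ are Bernoulli numbers. The path of the integral has been moved to $[0,1]$ inside $U_\delta$.

Hence $\sum_j\log\mu(z_j,t)$ has an expansion with error $O(|t|^N)$ that begins
$$\frac{A_M}t-\frac12\log\lambda(1)-\int_0^1\ell r'\,dz.$$
Substituting in (5) proves the lemma. ∎

For admissible $M$, choose $K$ such that $K^{-1}\le\beta\le K$ and
$$M_{uv}(x)\le K,\qquad M_{uv}(x)\le K\,M_{1v}(x)\tag{6}$$
for all indices $u,v$ and all $x\in[e^{-3},e^{-1/2}]$. One $K$ works throughout a family as in Theorem 5.

**Lemma 8 (away from $q=1$).** *For any $\delta\in(0,1]$ there is $c>0$, depending only on $d,K,\delta$, such that*
$$|F(e^{-\tau-\mathrm i\theta})|\le e^{-c/\tau}F(e^{-\tau})\qquad(0<\tau\le\tfrac14,\ \ \delta\tau\le|\theta|\le\pi).$$

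*Proof.* Call an integer $j\in[1/\tau,2/\tau]$ *good* if $j\theta$ has distance at least $\delta/8$ from $2\pi\mathbb Z$.

Let $j_0$ be the least positive integer with $j_0|\theta|\ge\delta/4$. Then $j_0\le1/(2\tau)$ and $j_0|\theta|\le\pi$. So for each integer $j\in[1/\tau,3/(2\tau)]$, one of $j$ and $j+j_0$ is good. Thus at least $1/(8\tau)$ integers are good. Keep at least $1/(32\tau)$ of them lying in one residue class modulo $4$.

Let $q=e^{-\tau-\mathrm i\theta}$. For a retained $j$, put
$$V(q)=M(q^{j-1})M(q^j)M(q^{j+1}),\qquad W(q)=V(q)M(q^{j+2}).$$
Two terms in the expansion of $V$ add up to
$$M(0)\big(M(0)+M'(0)q^j\big)M(0)=(1+\beta q^j)\mathbf 1\mathbf e_1^T.$$
As $j$ is good, $|1+\beta q^j|\le1+\beta|q|^j-\eta$ for some $\eta=\eta(K,\delta)>0$. All other terms have nonnegative coefficients, so $|V_{u1}(q)|\le V_{u1}(|q|)-\eta$. Therefore
$$|W_{uv}(q)|\le W_{uv}(|q|)-\eta M_{1v}(|q|^{j+2}).$$
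By (6), $W_{uv}(|q|)\le d^3K^4M_{1v}(|q|^{j+2})$. Hence, entrywise,
$$|W(q)|\le\big(1-\eta d^{-3}K^{-4}\big)W(|q|).$$
The retained blocks of four factors are disjoint. Apply this bound to each of them, and bound every remaining factor entrywise by its value at $|q|$. ∎

### Proof of Theorem 5

Put $\tau=\sqrt{A_M/n}$, $\omega=\sqrt{A_Mn}$ and $H(t)=e^{-A_M/t}F(e^{-t})$. For $t=\tau(1+\mathrm iu)$,
$$\frac{A_M}t+nt=2\omega-\frac{\omega u^2}{1+\mathrm iu}.$$
Cauchy's formula on $|q|=e^{-\tau}$ and Lemma 8 give
$$[q^n]F=\frac{\tau e^{2\omega}}{2\pi}\Big(\int_{-\delta}^{\delta}H(\tau(1+\mathrm iu))\,e^{-\omega u^2/(1+\mathrm iu)}du+O\big(\tau^{-1}e^{-c/\tau}H(\tau)\big)\Big).\tag{7}$$

Insert Lemma 7. The exponential in the integrand has modulus at most $e^{-\omega u^2/2}$, so the remainder contributes $O(\tau^N\omega^{-1/2})$ to the integral. By the standard saddle point expansion at $u=0$, each integral
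$$\int_{-\delta}^\delta(1+\mathrm iu)^me^{-\omega u^2/(1+\mathrm iu)}du$$
is $\sqrt{\pi/\omega}$ times an asymptotic series in $1/\omega$ with constant term $1$. Finally,
$$\frac\tau{2\pi}\sqrt{\frac\pi\omega}=\frac{A_M^{1/4}}{2\sqrt\pi\,n^{3/4}}.$$
This proves the theorem and gives a procedure for computing every $c_m(M)$. ∎

## 3. Counting for fixed $k$

### Proof of Theorem 2(a)

Read $m_1m_2\cdots$ with a two-state automaton. It is in state 2 if the last letter different from $k$ was $k+1$, and in state 1 otherwise. By the Fact, the only forbidden transition on the alphabet $\{0,\dots,k+1\}$ is reading $k+1$ in state 2.

Give the letter $m$ weight $z^m$. Then $F_k(q)=\sum_n|IPM_k(n)|q^n$ is the product of Section 2, with $\nu=1$ and the admissible matrix
$$M_k(z)=\begin{pmatrix}a+z^k&z^{k+1}\\a&z^k\end{pmatrix}=a\begin{pmatrix}1+g&zg\\1&g\end{pmatrix}.$$
Using $\rho^2-\rho=zg$, one checks that its Perron data are
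$$\lambda=\lambda_k,\qquad r=(\rho,1)^T,\qquad\ell=\frac{(1,\rho-1)}{2\rho-1}.$$
Thus $\ell r'=\frac12\big(\log(2\rho-1)\big)'$. At $z=1$ we have $\lambda_k=k\rho^2$ and $2\rho-1=\sqrt{1+4/k}$. By (2),
$$B_{M_k}=k^{-1/2}(1+4/k)^{-1/4}=(k(k+4))^{-1/4}.$$
Now apply Theorem 5. ∎

### Proof of Theorem 1

For the first assertion it remains to show $A_1=A$. We have $\lambda_1^2-(1+2z)\lambda_1+z=0$, that is,
$$z=\frac{\lambda_1-1}{2-1/\lambda_1},$$
and $\lambda_1(1)=\varphi^2$. So the decreasing function $L(y)=\log\lambda_1(e^{-y})$, for $y\ge0$, has inverse $Y$ on $(0,2\log\varphi]$. Therefore
$$A_1=\int_0^\infty L=\int_0^{2\log\varphi}Y=\Big[x\log2-\frac{x^2}2+\operatorname{Li}_2(e^{-x}/2)-\operatorname{Li}_2(e^{-x})\Big]_0^{2\log\varphi}.$$
The classical values
$$\operatorname{Li}_2(1)=\frac{\pi^2}6,\qquad \operatorname{Li}_2(\tfrac12)=\frac{\pi^2}{12}-\frac{\log^22}2,\qquad \operatorname{Li}_2(\varphi^{-2})=\frac{\pi^2}{15}-\log^2\varphi$$
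give $A_1=A$.

For the second assertion, let $G_i(q)=\sum_n|P_i(n)|q^n$, so that $G_0=F_1$. We use a variant of the source's decomposition. Encode a pile by its word of differences $s_j-s_{j+1}$, deleting trailing zeros. The $j$-th letter contributes $j$ times its value to $n$. The Fact says that this word avoids all factors $01^m0$ with $m\ge0$.

A word beginning with $1^i$ has one of three forms.

- It equals $1^i$. This contributes $q^{i(i+1)/2}$.
- It is $1^icw$ with $c\ge1$. Whether it is allowed does not depend on $c$, so these words contribute $G_{i+1}/(1-q^{i+1})$.
- It is $1^i0cw$ with $c\ge1$. Map it to $1^{i+1}(c-1)w$, deleting a trailing zero if necessary. For $c=1$, both words are allowed exactly when $0w$ avoids the forbidden factors. For $c\ge2$, both are allowed exactly when $w$ does. The map is a bijection onto the words beginning with $1^{i+1}$ and removes one grain, so these words contribute $qG_{i+1}$.

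Hence
$$G_i=q^{i(i+1)/2}+\frac{1+q-q^{i+2}}{1-q^{i+1}}\,G_{i+1}.$$
Iterating this identity recovers the known formula (1). Solving it for $G_{i+1}$ instead gives, by induction,
$$G_i=F_1\prod_{j=1}^i\frac{1-q^j}{1+q-q^{j+1}}+(\text{a rational function}).$$

On $|q|=e^{-\tau}$, a fixed rational function is bounded by a power of $1/\tau$ as $\tau\to0$. So in Cauchy's formula, both the rational summand and the range covered by Lemma 8 are exponentially negligible. The finite product equals $i!\,t^i(1+O(t))$ at $q=e^{-t}$. Inserting this factor in (7) multiplies the leading term by $i!\,\tau^i(1+O(n^{-1/2}))$. ∎

### Proof of Proposition 4

Modulo $q^{n+1}$, only the terms $m\le J=\lfloor\sqrt{2n}\rfloor$ of (1) matter. By Horner's rule their sum is $U/V$, where
$$\binom UV=\prod_{j=1}^J\begin{pmatrix}q^j(1+q-q^{j+1})&1-q^j\\0&1-q^j\end{pmatrix}\binom11.$$
The degrees of the factors sum to $O(n)$, and $V(0)=1$. With fast polynomial multiplication over arbitrary rings [CK], a balanced product tree and Newton inversion compute $U/V\bmod q^{n+1}$ in $n(\log n)^{O(1)}$ ring operations.

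All the desired numbers are at most $p(n)<e^{\pi\sqrt{2n/3}}<2^{4\sqrt n}$. We may therefore work modulo $2^{\lceil4\sqrt n\rceil}$, where each operation costs $\sqrt n(\log n)^{O(1)}$ bit operations. The output has $\Theta(n^{3/2})$ bits by Theorem 1, which proves optimality. ∎

## 4. Uniformity in $k$

Put
$$A_k^*=\int_0^1\log(1+z+\dots+z^{k+1})\frac{dz}z=\frac{\pi^2}6\cdot\frac{k+1}{k+2}.$$
For $z>0$, the Perron root $\lambda_k$ lies strictly between the two row sums of $M_k$. Hence $\pi^2/12<A_k<A_k^*$.

Let $F_k^*(q)=\sum_nR_{k+1}(n)q^n=\prod_j\frac{1-q^{(k+2)j}}{1-q^j}$. By the definition of $\Psi$,
$$F_k^*(e^{-t})=(k+2)^{-1/2}e^{A_k^*/t}\,\frac{\Psi((k+2)t)}{\Psi(t)}.\tag{8}$$

**Lemma 9.** *As $k\to\infty$, uniformly in $t\in\Sigma_1$,*
$$F_k(e^{-t})=F_k^*(e^{-t})\,e^{(A_k-A_k^*)/t}\,(1+O(1/k)).$$
*Moreover, $A_k^*-A_k\sim2(\zeta(2)-\zeta(3))k^{-3}$.*

*Proof.* Put $z=e^{-x}$ with $x\in\Sigma_1$. Call a holomorphic function $f(x)$ *small* if
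$$k|f(x)|+|f'(x)|=O(e^{-k\operatorname{Re}x/2})$$
with an absolute constant. A small function has supremum and total variation $O(1/k)$ on every ray of $\Sigma_1$.

We have
$$g=\frac1k\cdot\frac{1-e^{-x}}x\cdot\frac{kx}{e^{kx}-1}.$$
On $\Sigma_1$, the function $(1-e^{-x})/x$ and its derivative are bounded. The function $y/(e^y-1)$ and its derivative are $O(e^{-\operatorname{Re}y/2})$ there. So $g$ and $zg$ are small. For large $k$, the chain rule shows that $\rho-1$ is small, and so is
$$f:=\log\frac{\rho+g}{1+g+zg}=\log\frac{\lambda_k}{1+z+\dots+z^{k+1}}.$$

Diagonalise $M_k/\lambda_k=Q\Lambda Q^{-1}$, where
$$Q=\begin{pmatrix}\rho&1-\rho\\1&1\end{pmatrix},\qquad\Lambda=\operatorname{diag}\Big(1,\frac{g+1-\rho}{g+\rho}\Big).$$
For large $k$, the matrices $Q^{\pm1}$ are uniformly bounded and $\|\Lambda\|\le1$. Let a subscript $j$ denote evaluation at $x=jt$. Since $\rho-1$ is small,
$$\sum_j\|Q_j^{-1}Q_{j+1}-I\|=O(1/k).$$
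As $\Lambda_j\mathbf e_1=\mathbf e_1$, it follows that
$$\Big(\prod_{j\le J}Q_j\Lambda_jQ_j^{-1}\Big)Q_{J+1}\mathbf e_1=Q_1\prod_{j\le J}\big(\Lambda_jQ_j^{-1}Q_{j+1}\big)\mathbf e_1=\mathbf 1+O(1/k).$$
Let $J\to\infty$, so that $Q_{J+1}\mathbf e_1\to\mathbf 1$. We obtain
$$F_k(e^{-t})=(1+O(1/k))\,F_k^*(e^{-t})\exp\sum_{j\ge1}f(jt).$$

The last sum differs from $\int_0^\infty f(ut)\,du$ by at most the total variation of $f$ on the ray, which is $O(1/k)$. Rotating the ray shows that the integral equals $t^{-1}\int_0^\infty f(x)\,dx=(A_k-A_k^*)/t$. This proves the first claim.

For the second, $\rho-1-zg=-(\rho-1)^2$ gives $f=-(zg)^2(1+O(1/k))$. Substituting $y=kx$ and using dominated convergence,
$$k^3(A_k^*-A_k)\to\int_0^\infty\frac{y^2\,dy}{(e^y-1)^2}=\sum_{m\ge2}\frac{2(m-1)}{m^3}=2(\zeta(2)-\zeta(3)).\qquad∎$$

### Proof of Theorem 2(b) and (c)

The transformation law of Dedekind's eta function says
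$$\Psi(x)=e^{x/24}\prod_{j\ge1}(1-e^{-4\pi^2j/x}).$$
So $\Psi(x)\to1$ as $x\to0$ in $\Sigma_1$. From its definition, $\Psi$ has no zeros, and $\Psi(x)\sim\sqrt{x/2\pi}$ as $x\to\infty$ in $\Sigma_1$. These limits, with compactness in between, give the following.

(∗) *The ratio $\Psi(yv)/\Psi(y)$ is bounded for $y>0$ and $v$ in any compact subset of $\Sigma_1$. It tends to $1$ as $v\to1$, uniformly in $y>0$.*

It suffices to prove (b) and (c) along arbitrary sequences $k=k(n)$. Passing to subsequences, we may assume that $k$ is constant or tends to infinity.

Suppose $k$ is constant. Then (b) follows from (a) and $\Psi(0^+)=1$. Theorem 5 also applies to the $1\times1$ matrix $1+z+\dots+z^{k+1}$. Since $A_k<A_k^*$, the ratio in (c) tends to $0$, as claimed for $\gamma=0$.

Suppose $k\to\infty$. Every $M_k$ has $\beta=1$ and satisfies (6) with $K=e^3$. Formula (7) uses only Lemma 8, so it holds with $\delta=1$ and constants independent of $k$. By (8) and Lemma 9, uniformly for $|u|\le1$,
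$$H(\tau(1+\mathrm iu))=(1+o(1))\,(k+2)^{-1/2}\,\Psi\big((k+2)\tau(1+\mathrm iu)\big).$$
Rescale $u$ by $\omega^{-1/2}$. By (∗) and dominated convergence,
$$|IPM_k(n)|\sim\frac{A_k^{1/4}\,e^{2\sqrt{A_kn}}}{2\sqrt{\pi(k+2)}\;n^{3/4}}\,\Psi\big((k+2)\sqrt{A_k/n}\big).\tag{9}$$
Since $(k+2)^2\sim k(k+4)$, this proves (b).

The same argument applied to (8) gives (9) for $R_{k+1}(n)$, with $A_k^*$ in place of $A_k$. Both constants tend to $\pi^2/6$, so by (∗)
$$\frac{|IPM_k(n)|}{R_{k+1}(n)}\sim\exp\Big(-\frac{2\sqrt n\,(A_k^*-A_k)}{\sqrt{A_k^*}+\sqrt{A_k}}\Big).$$
The second claim of Lemma 9 now gives (c). ∎

## 5. The typical sand pile

### Proof of Theorem 3(a)

Suppose $\sum_se^{\xi X(s)}q^{|s|}$, summed over all sand piles, is the product attached to an admissible family as in Theorem 5. Suppose also that its constant $A_M=\mathcal A(\xi)$ is smooth in $\xi$. Then, as $n\to\infty$ and $\xi\to0$,
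$$\mathbb Ee^{\xi X}=(1+o(1))\exp\Big(2\sqrt n\big(\sqrt{\mathcal A(\xi)}-\sqrt A\big)\Big).$$
Put $\alpha_1=\mathcal A'(0)$, $\alpha_2=\mathcal A''(0)$ and $\xi=un^{-1/4}$. Taylor's formula gives, for every real $u$,
$$\mathbb E\exp\Big(u\,\frac{X-\alpha_1/\tau}{n^{1/4}}\Big)\to e^{\sigma^2u^2/2}.$$
Convergence of moment generating functions implies convergence in law and of all moments. It remains to exhibit the two families and compute $\alpha_1,\alpha_2$.

**Columns.** Use $M_1(e^\xi z)$. Then $\mathcal A(\xi)=\int_0^{e^\xi}\log\lambda_1(z)\,dz/z$, so
$$\alpha_1=\log\lambda_1(1)=2\log\varphi,\qquad\alpha_2=\frac{\lambda_1'(1)}{\lambda_1(1)}=\frac\varphi{\sqrt5}.$$

**Successors.** The successors of $s$ correspond to the heights $j\ge2$ with $m_{j-1}=0<m_j$. Use three states:

1. the last letter was $0$;
2. nothing has been read, or the current run of nonzero letters contains no $2$;
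3. the current run of nonzero letters contains a $2$.

With $v=e^\xi$ and starting state $\nu=2$, the matrix is
$$\begin{pmatrix}1&vz&vz^2\\1&z&z^2\\1&0&z\end{pmatrix},$$
which is admissible. For $z>0$ its Perron root satisfies $\lambda>z$. Put $p=z/(\lambda-z)$. The last two rows give the eigenvector $(1,\,p(1+zp)/z,\,p/z)^T$. The first row then gives $\lambda=1+vp+v\lambda p^2$. Hence
$$\lambda=\frac{1+vp}{1-vp^2},\qquad z=\frac{\lambda p}{1+p}.$$

As $z$ increases from $0$ to $1$, $p$ increases from $0$ to the positive root $p_1$ of $vp^2(p+2)=1$. Since $dz/z=d\log\lambda+dp/(p(1+p))$,
$$\mathcal A(\xi)=\frac12\log^2\Big(1+\frac1{p_1}\Big)+\int_0^{p_1}\log\frac{1+vp}{1-vp^2}\,\frac{dp}{p(1+p)}.$$
This is smooth in $\xi$. On differentiating, the terms containing $p_1'$ cancel, leaving
$$\mathcal A'(\xi)=\int_0^{p_1}\frac{v\,dp}{(1+vp)(1-vp^2)}.$$
At $\xi=0$ we have $p_1=1/\varphi$ and $p_1'=-(5-\sqrt5)/10$, and the integrand equals $1$ at $p_1$. Therefore
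$$\alpha_1=\int_0^{1/\varphi}\frac{dp}{(1+p)^2(1-p)}=\frac34\log\varphi+\frac{3-\sqrt5}4,$$
$$\alpha_2=\int_0^{1/\varphi}\frac{(1-p+p^2)\,dp}{(1+p)^3(1-p)^2}-\frac{5-\sqrt5}{10}.$$
With $y=(1-p)/(1+p)$, the last integral becomes
$$\frac1{16}\int_{\varphi^{-3}}^1(y^{-2}+y^{-1}+3+3y)\,dy=\frac{4\sqrt5-2+3\log\varphi}{16}.$$
This gives the stated value of $\alpha_2$.

Every move increases $\sum_iis_i$ by exactly one, so the moves are exactly the covering relations. The number of edges is therefore $|SPM(n)|\cdot\mathbb EX$. ∎

### Proof of Theorem 3(b)

Fix $y>0$, and let $N_y$ be the number of columns higher than $y/\tau$. Put $q=e^{-\tau}$. For $|\xi|\le1$, nonnegativity of the coefficients gives
$$|SPM(n)|\;\mathbb Ee^{\xi N_y}\le e^{n\tau}\,\mathbf e_1^T\prod_{j\le y/\tau}M_1(q^j)\prod_{j>y/\tau}M_1(e^\xi q^j)\,\mathbf 1.$$
Apply Lemma 6 to each of the two products. The function $L(u)=\log\lambda_1(e^{-u})$ is smooth and decreasing on $\mathbb R$, so the logarithm of the right side is at most
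$$n\tau+\sum_{j\le y/\tau}L(j\tau)+\sum_{j>y/\tau}L(j\tau-\xi)+O(1)=\frac1\tau\Big(2A+\int_{y-\xi}^yL\Big)+O(1).$$
By Theorem 1,
$$\mathbb Ee^{\xi N_y}\le O(n^{3/4})\exp\Big(\frac{\xi L(y)+O(\xi^2)}\tau\Big).$$
Use Markov's inequality with a small fixed $\xi$ of each sign. For every $\eta>0$ there is then $c>0$ such that, for large $n$,
$$\mathbb P\big(|\tau N_y-L(y)|>\eta\big)\le e^{-c\sqrt n}.\tag{10}$$

Now $s_i>y/\tau$ if and only if $N_y\ge i$. Fix $x>0$. We have $L(Y(x)+\varepsilon/2)<x$, and also $L(Y(x)-\varepsilon/2)>x$ whenever $Y(x)>\varepsilon/2$. So (10) gives
$$|\tau s_{\lceil x/\tau\rceil}-Y(x)|\le\varepsilon/2$$
outside an event of probability $O(e^{-c\sqrt n})$.

Apply this on a finite grid that starts at $\varepsilon$, ends beyond $2\log\varphi$, and on which consecutive values of $Y$ differ by at most $\varepsilon/2$. Both $x\mapsto s_{\lceil x/\tau\rceil}$ and $Y$ are nonnegative and nonincreasing. Hence the error is at most $\varepsilon$ for all $x\ge\varepsilon$. ∎
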